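\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SM}{SM}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\Q}{\mathbb{Q}}
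\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}

\begin{document}

\title[A multisection and the nilpotent cone]{A multisection and the nilpotent cone in the Mukai system for rank 2 and genus 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give a short proof of Hellmann's formulas for the multiplicities, degrees and cohomology classes of the two components of the nilpotent cone in the Mukai system for rank two and genus two. It rests on a $2\times2$ determinant and a multisection of degree four.
\end{abstract}

\maketitle

\section{Introduction}

Let $(S,H)$ be a polarized K3 surface of genus two and let $M$ be the moduli space of $H$-stable sheaves on $S$ with Mukai vector $v=(0,2H,-1)$. This is a hyperk\"ahler variety of dimension ten. Assigning to a sheaf its support gives a Lagrangian fibration
\[ f\colon M\longrightarrow |2H|\cong\Pbb^5, \]
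an instance of the \emph{Mukai system} \cite{Mu}, \cite{Be}. Donagi, Ein and Lazarsfeld \cite{DEL} showed that it degenerates to the compactified rank two Hitchin system of a smooth curve $C\in|H|$. Under this degeneration the fiber
\[ N=f^{-1}(2C) \]
corresponds to the space of nilpotent Higgs bundles, and so it is called the \emph{nilpotent cone}.

We allow $C$ to be any integral member of $|H|$. If $\Pic(S)=\Z H$, this is every member. The cone has two irreducible components: the moduli space $N_0$ of stable sheaves of rank two and degree one on $C$, and the closure $N_1$ of its complement. Both are given the reduced structure. Degrees are taken with respect to the polarization $u_1\in H^2(M,\Z)$ of \cite{He}, recalled in Definition \ref{u1}. The purpose of this note is to give a simpler proof of the following two theorems of Hellmann \cite[Theorems 1.1 and 1.2]{He}.

\begin{theo}\label{Thm1}
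The components $N_0$ and $N_1$ occur in $N$ with multiplicities $2^3$ and $2$, respectively, and
\[ \deg_{u_1}N_0=5\cdot2^9,\qquad \deg_{u_1}N_1=5^2\cdot2^{11}. \]
Every fiber $F$ of $f$ satisfies $\deg_{u_1}F=5\cdot3\cdot2^{13}$.
\end{theo}

Write $S^5H^2(M,\Q)\subset H^{10}(M,\Q)$ for the span of the products of five classes of degree two.

\begin{theo}\label{Thm2}
There is a non-zero class $\beta\in(S^5H^2(M,\Q))^\perp$ with $\beta^2=0$ such that
\[ [N_0]=\frac1{48}[F]+\beta\qquad\text{and}\qquad[N_1]=\frac5{12}[F]-4\beta . \]
It has degree zero and is not effective. The classes $[N_0]$ and $[N_1]$ span a totally isotropic plane in $H^{10}(M,\Q)$.
\end{theo}

Most of the work in \cite{He} goes into $\deg N_1$. A birational model of $N_1$ is built, together with a universal sheaf, and the pullback of $u_1$ and its fifth power are computed in the cohomology ring of that model. The multiplicities then come from a Diophantine equation and a tangent space computation of Chen and Kass \cite{CK}. A further calculation with Chern classes shows that $\beta\neq0$.

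We find the multiplicities first, so that $\deg N_1$ follows by subtraction. The equation of the support of a sheaf is a determinant. This shows that $N$ is nowhere reduced, and expanding a $2\times2$ determinant gives the multiplicity of $N_0$. For the rest we use a multisection $Z$ of degree four, made of ideal sheaves of one point. It misses $N_0$ and meets $N_1$ in two points. This forces the multiplicity of $N_1$ to be two, and it also proves $\beta\ne0$. No other intersection number on $N_1$ has to be computed, and no degeneration to the Hitchin system is needed.

Several of the ideas have a history. For the Hitchin system the multiplicities are due to Thaddeus \cite{Th} and Hitchin \cite{Hi}. Hausel and Hitchin \cite{HH} obtain them by intersecting with upward flows of the $\C^*$-action. Our $Z$ is a compact analogue of their Hecke transform of a Hitchin section, and our slice to $N_0$ takes the place of the cotangent space at a very stable bundle, see also \cite{BNR}. That $N$ is nowhere reduced is known in much greater generality for smooth $C$, by work of Bai and Fang \cite{BF}, who also use that an equation of the cone vanishes to second order. The dimension count that finds the two components goes back to Laumon \cite{Lau} and to \cite{DEL}; for singular $C$ the components were determined in \cite{CRS} and \cite{Ta}. The degrees of $F$ and $N_0$ are computed essentially as in \cite{He}. We prove what we need from these sources.

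Section \ref{sec:mukai} collects standard facts on the Mukai system. In Section \ref{sec:cone} we construct the multisection and identify the components of $N$. Sections \ref{sec:thm1} and \ref{sec:thm2} contain the proofs of the two theorems.

We work over $\C$. Throughout, $H$ is ample with $H^2=2$, and $|H|$ contains a smooth curve. There is no assumption on the Picard number of $S$.

\section{The Mukai system}\label{sec:mukai}

The system $|H|$ defines a double cover $S\to\Pbb^2$, and $H^0(S,2H)=\Sym^2H^0(S,H)$. Let $\Ecal$ be a pure one-dimensional sheaf with $c_1(\Ecal)=2H$ and $\chi(\Ecal)=-1$. Its non-zero subsheaves $A$ have $1\le c_1(A).H\le4$. Hence stability and semistability of $\Ecal$ are both equivalent to
\begin{equation}\label{stab}
\chi(A)<0\quad\text{for all }0\ne A\subset\Ecal .
\end{equation}
In particular $H$ is $v$-generic, and $M$ is a smooth projective variety of dimension ten. As $\chi(\Ecal)=-1$, there is a universal sheaf $\Ucal$ on $M\times S$ \cite[\S4.6]{HL}.

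Near a point $p\in S$, the sheaf $\Ecal$ is the cokernel of an injective square matrix, whose determinant defines the (Fitting) support $f(\Ecal)$. By flatness, any such matrix lifts to a presentation matrix $\Psi$ of $\Ucal$ near $(\Ecal,p)$. By the definition of $f$,
\begin{equation}\label{fitting}
\det\Psi\ \text{ is a local equation of the pullback to $M\times S$ of the universal curve over $|2H|$.}
\end{equation}
All fibers of a Lagrangian fibration have the same dimension \cite{Ma}, so $f$ is flat. Its fibers are therefore local complete intersections of pure dimension five, and they all have the same class $[F]$. The fiber over a smooth curve $D$, which has genus five, is $\Pic^3(D)$.

\section{The nilpotent cone}\label{sec:cone}

Fix an integral curve $C\in|H|$ and a basis $x,y,z$ of $H^0(S,H)$ with $C=\{z=0\}$. The curves near $2C$ in $|2H|$ have equations
\begin{equation}\label{chart}
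z^2+az+b=0,\qquad a=a_0x+a_1y,\quad b=b_0x^2+b_1xy+b_2y^2 .
\end{equation}
We regard the five coefficients as functions on a neighborhood of $N$ in $M$. They generate the ideal of $N$.

Let $N_0\subset N$ be the closed set of sheaves annihilated by $z$, that is, of stable torsion free sheaves of rank two and degree one on $C$. It is irreducible of dimension five and its general point is a vector bundle. This is classical if $C$ is smooth; for singular $C$ see Section \ref{sec:singular}.

\subsection{A multisection}
Choose a smooth curve $\Gamma\in|H|$ that meets $C$ in two distinct points and set
\[ Z=\{(p,D)\in\Gamma\times|2H|\ :\ p\in D\}. \]
This is a $\Pbb^4$-bundle over $\Gamma$. Write $\Ical_{p/D}\subset\Ocal_D$ for the ideal sheaf of $p$, and $[Z]$ for the push-forward of the fundamental class under the following map.

\begin{lem}\label{multisection}
The assignment $(p,D)\mapsto\Ical_{p/D}(H)$ is a morphism $\iota\colon Z\to M$ with $[Z]\cdot[F]=4$. The set $\iota^{-1}(N)$ consists of two points, and $\iota^{-1}(N_0)$ is empty.
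\end{lem}

\begin{proof}
The sheaves $\Ical_{p/D}(H)$ form a flat family of pure sheaves with support $D$ and $\chi=-1$. To check \eqref{stab}, let $A$ be a non-zero subsheaf, with support $D_1\le D$. If $D_1=D$, then $\chi(A)\le-1$. Otherwise $d=D_1.H$ lies in $\{1,2,3\}$, and $A$ has finite colength in the subsheaf $\Ocal_{D_1}(H-(D-D_1))$ of $\Ocal_D(H)$. By Riemann--Roch and the Hodge index theorem,
\[ \chi(A)\le\tfrac12D_1^2-d\le\tfrac14d^2-d<0 . \]
So $\iota$ is defined. The map $f\circ\iota$ is the second projection. It has degree $\Gamma.D=4$, and its fiber over $2C$ is $\Gamma\cap C$ as a set. Finally, $\Ical_{p/2C}$ agrees with $\Ocal_{2C}$ away from $p$, so $z$ does not annihilate it.
\end{proof}

\subsection{Irreducible components of $N$}
We call $\Ecal\in N$ \emph{wobbly} if there is a non-zero $\phi\colon\Ecal\to\Ecal(H)$ with $\phi^2=0$. Every $\Ecal\in N\setminus N_0$ is wobbly, as one can take $\phi=z$. So one count of wobbly sheaves will describe both $N\setminus N_0$ and the general point of $N_0$.

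Let $A$ and $B$ be torsion free sheaves of rank one on $C$ with $\chi(A)=-1$ and $\chi(B)=0$. Every non-split extension of $\Ocal_S$-modules
\begin{equation}\label{ext}
0\to A\to\Ecal\to B\to0
\end{equation}
is stable, because a non-zero subsheaf with $\chi\ge0$ would meet $A$ trivially and map onto $B$. Since $\Hom(B,A)=0$, Riemann--Roch and Serre duality on $S$ give
\begin{equation}\label{extdim}
\dim\Ext^1_S(B,A)=2+\dim\Hom(A,B).
\end{equation}

\begin{prop}\label{components}
The cone $N$ has exactly two irreducible components, $N_0$ and $N_1$. The general point of $N_0$ is not wobbly.
\end{prop}

\begin{proof}
Let $\Ecal$ be wobbly, and put $A=\ker\phi$ and $B=\Ecal/A$. Then $\phi$ embeds $B$ in $A(H)$. Both $A$ and $B$ are non-zero and pure. Thus each has length one at the generic point of $C$ and is a torsion free $\Ocal_C$-module of rank one. We have
\[ \chi(A)\le-1,\qquad\chi(A)+\chi(B)=-1,\qquad\chi(B)\le\chi(A)+2 . \]
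Hence $\chi(A)=-1$ and $\chi(B)=0$. So $\Ecal$ is a non-split extension \eqref{ext}, and $A(H)/B\cong\C_p$ for some $p\in C$.

Suppose that $A$ and $B$ are invertible. Then $p$ is a smooth point, $B=A\otimes\omega_C(-p)$, and $\Hom(A,B)=H^0(\omega_C(-p))$ has dimension one. By \eqref{extdim}, these extensions are parametrized by a $\Pbb^2$-bundle over $\Pic^0(C)\times C_{\rm reg}$ (cf.\ \cite{La}). The closure $N_1\subset N$ of its image is irreducible of dimension at most five.

The remaining wobbly sheaves lie in a closed set $R$ of dimension at most four. Indeed, there are none if $C$ is smooth, and otherwise this is Lemma \ref{boundary} below. As $N$ has pure dimension five, $N=N_0\cup N_1$ as sets. By Lemma \ref{multisection}, $N\ne N_0$. Hence $N_1$ is a second component, and $N_0\not\subset N_1\cup R$.
\end{proof}

\subsection{Varying the curve}\label{sec:singular}
To include singular curves we use two classical theorems on an integral curve $C$ lying on a smooth surface. First, the moduli space of torsion free sheaves of rank one and fixed degree on $C$ is irreducible \cite{AIK}. In our case it is a surface, and the non-invertible sheaves depend on at most one parameter. Second, the moduli space of semistable torsion free sheaves of any fixed rank and degree on $C$ is irreducible \cite{Re}. Thus $N_0$ is irreducible. It contains vector bundles, for instance non-split extensions on $C$ of a line bundle of degree one by $\Ocal_C$. These bundles form an open set, smooth of dimension $h^1(\mathcal{E}nd\,E)=5$.

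\begin{lem}\label{boundary}
Consider the non-split extensions \eqref{ext} in which $A$ and $B$ are not both invertible and $A(H)/B\cong\C_p$ for some embedding $B\subset A(H)$ and some $p\in C$. Their middle terms depend on at most four parameters.
\end{lem}

\begin{proof}
Fix a smooth point $q\in C$. A non-zero map $A\to B(-q)$ is an isomorphism, since both sheaves have $\chi=-1$. Evaluating at $q$, we find $\dim\Hom(A,B)\le2$, and $\dim\Hom(A,B)\le1$ unless $A\cong B(-q)$. The pairs with $A\cong B(-q)$ depend on at most one parameter, so by \eqref{extdim} they contribute at most $1+3$ parameters.

For the other pairs $\dim\Pbb\Ext^1_S(B,A)\le2$, so it suffices to show that they depend on at most two parameters. This is clear if neither sheaf is invertible. If exactly one is, then $p$ is one of the finitely many singular points, and the invertible sheaf determines the other. Namely, $B=\mfrak_pA(H)$ if $A$ is invertible. If $B$ is invertible, then $A(H)=\mathcal{H}om(\mfrak_p,B)$, because the latter contains $B$ with colength one on the Gorenstein curve $C$.
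\end{proof}

\begin{lem}\label{constant}
The class $[N_0]\in H^{10}(M,\Q)$ is the same for all integral curves $C\in|H|$.
\end{lem}

\begin{proof}
Over the open set of integral curves in $|H|$, take the relative moduli space of stable sheaves of rank two and degree one \cite[Theorem 4.3.7]{HL}. It is projective over the base and maps to $M$, the fiber over $C$ mapping bijectively onto $N_0$. It is smooth over the base at every vector bundle $E$, as $H^2(C,\mathcal{E}nd\,E)=0$. So all fibers are irreducible, generically reduced and five-dimensional. Restricting to a line in $|H|$ shows that any two of them are algebraically equivalent.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}\label{sec:thm1}

Let $m_i$ be the length of $\Ocal_N$ at the generic point of $N_i$, so that
\begin{equation}\label{cycle}
[F]=m_0[N_0]+m_1[N_1].
\end{equation}
We show below that $m_1=2$, $m_0=8$, $\deg_{u_1}F=5\cdot3\cdot2^{13}$ and $\deg_{u_1}N_0=5\cdot2^9$. The theorem follows, since then
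\[ \deg_{u_1}N_1=\tfrac12\left(5\cdot3\cdot2^{13}-8\cdot5\cdot2^9\right)=5^2\cdot2^{11}. \]

\subsection{Multiplicity of $N_1$}

\begin{prop}\label{m1}
We have $m_1=2$. Moreover, $[Z]\cdot[N_0]=0$ and $[Z]\cdot[N_1]=2$.
\end{prop}

\begin{proof}
A line bundle $L$ on $2C$ has even Euler characteristic $2\chi(L|_C)-2$. So no $\Ecal\in N$ is a line bundle on $2C$, and there is a point $p\in C$ where the minimal presentation matrix of $\Ecal$ has size at least two. All entries of its lift $\Psi$ vanish at $(\Ecal,p)$. Hence $\det\Psi|_{M\times\{p\}}$ vanishes to second order at $\Ecal$. By \eqref{fitting} and \eqref{chart}, this function is a unit times
\[ b_0\,x(p)^2+b_1\,x(p)y(p)+b_2\,y(p)^2, \]
which is a non-trivial linear combination of the five equations of $N$. Thus $N$ is singular at each of its points, and $m_1\ge2$.

By Lemma \ref{multisection}, $[Z]\cdot[N_0]=0$ and $\iota^{-1}(N_1)$ consists of two points. Isolated intersection points contribute positively \cite[Proposition 7.1]{Fu}, so $[Z]\cdot[N_1]\ge2$. Now \eqref{cycle} gives $4=m_1\,[Z]\cdot[N_1]$, and both factors must equal two.
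\end{proof}

\subsection{Multiplicity of $N_0$}
We use the local B\'ezout theorem \cite[Corollary 12.4]{Fu}. It says that if $g_1,\dots,g_n$ are functions on a smooth $n$-dimensional germ, $g_i$ vanishes to order at least $d_i$, and the parts of degree $d_i$ have no common zero besides the origin, then the ideal $(g_1,\dots,g_n)$ has colength $d_1\cdots d_n$.

\begin{prop}\label{m0}
We have $m_0=8$.
\end{prop}

\begin{proof}
By Proposition \ref{components}, we can choose a vector bundle $E\in N_0\setminus N_1$ that is not wobbly. A tangent vector $t\in T_EM=\Ext^1_S(E,E)$ is a first order deformation $0\to E\to\Ecal_t\to E\to0$. Multiplication by $z$ on $\Ecal_t$ induces a map
\[ \phi_t\colon E\to E(H). \]
It vanishes exactly when $\Ecal_t$ is an $\Ocal_C$-module, that is, when $t\in\Ext^1_C(E,E)=T_EN_0$.

Let $T\subset M$ be a smooth five-dimensional germ transversal to $N_0$ at $E$, with maximal ideal $\mfrak=(t_1,\dots,t_5)$. Then $\phi_t\ne0$ for all non-zero $t\in T_ET$. As $N$ is Cohen--Macaulay, $m_0$ is the colength of $(a_0,a_1,b_0,b_1,b_2)$ in $\Ocal_T$.

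Fix a smooth point $p\in C$ and trivialize $H$ near $p$. The presentation $z\cdot\id_2$ of $E$ near $p$ lifts to a presentation $z\cdot\id_2-\Phi$ of $\Ucal|_{T\times S}$, where $\Phi\equiv0$ modulo $\mfrak$. Since $z$ acts on the two generators by $\Phi$, the part of $\Phi|_{T\times C}$ that is linear in $t$ is the matrix of $\phi_t$. By \eqref{fitting}, there is a unit $\varepsilon$ with
\begin{equation}\label{charpoly}
z^2-z\tr\Phi+\det\Phi=\varepsilon\,(z^2+az+b).
\end{equation}
Consider the ideal $I=(z,t_1,\dots,t_5)$ of $\Ocal_{T\times S,(E,p)}$, whose associated graded ring is the polynomial ring $\Ocal_{C,p}[z,t_1,\dots,t_5]$. The left side of \eqref{charpoly} and $z^2+az$ lie in $I^2$, hence so does $b$. As $x^2,xy,y^2$ are linearly independent on $C$, this means $b_j\in\mfrak^2$. Now compare the coefficients of $z^2$, $z$ and $1$ in \eqref{charpoly} modulo $I^3$. We get $\varepsilon\equiv1$ modulo $I$, and
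\[ a^{(1)}(t)=-\tr\phi_t,\qquad b^{(2)}(t)=\det\phi_t, \]
where $a^{(1)}$ is the linear part of $a$ and $b^{(2)}$ is the quadratic part of $b$.

If both vanish at $t\in T_ET$, then $\phi_t^2=0$ near $p$ by Cayley--Hamilton, hence on all of $C$. Since $E$ is not wobbly, $\phi_t=0$ and so $t=0$. Thus the two linear forms $a_i^{(1)}$ and the three quadratic forms $b_j^{(2)}$ have no common non-trivial zero, and $m_0=1^2\cdot2^3$.
\end{proof}

\subsection{The class $u_1$}
Let $Y$ be a smooth projective variety and $\Gcal$ a sheaf on $T\times Y$, flat over a smooth projective variety $T$. For $\gamma\in H^{\rm even}(Y,\Q)$, let $\lambda_\Gcal(\gamma)\in H^2(T,\Q)$ be the degree two part of
\[ {\rm pr}_{T*}\big(\ch(\Gcal)\cdot{\rm pr}_Y^*(\gamma\td Y)\big). \]
For $\gamma=\ch(\xi)$, this is the class of the determinant line bundle $\det R{\rm pr}_{T*}(\Gcal\otimes{\rm pr}_Y^*\xi)$ \cite[\S8.1]{HL}. The construction commutes with base change in $T$. If $\int_Y\ch(\Gcal_t)\gamma\td Y=0$, it is unchanged when $\Gcal$ is twisted by a line bundle from $T$. For a smooth curve $i\colon Y\hookrightarrow S$, Grothendieck--Riemann--Roch gives
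\begin{equation}\label{restrict}
\lambda_{(\id\times i)_*\Gcal}(\gamma)=\lambda_\Gcal(\gamma|_Y).
\end{equation}

On a smooth curve $Y$ of genus $g$ we write classes as pairs (rank, degree). Let $\Pcal$ be a Poincar\'e bundle on $\Pic^d(Y)\times Y$ and let $\theta$ be the theta class, so that $\int\theta^g=g!$. The determinantal description of the theta divisor gives
\begin{equation}\label{theta}
\lambda_\Pcal\big(r,\,r(g-1-d)\big)=-r\,\theta .
\end{equation}

On $M$ we write $\lambda_M$ for the restriction of $\lambda_\Ucal$ to
\[ v^\perp=\{(2c.H,\,c,\,s)\ :\ c\in H^2(S,\Q),\ s\in\Q\}. \]

\begin{defn}\label{u1}
As in \cite{He}, let $u_1=\lambda_M(-4,-H,s_0)$ for an integer $s_0\gg0$, and $\deg_{u_1}X=\int_Xu_1^5$. The value of $s_0$ will play no role.
\end{defn}

\subsection{Degrees of $F$ and $N_0$}
By Lemma \ref{constant} we may assume that $C$ is smooth. Let $\Theta=\lambda_\Gcal(-2,-1)$, where $\Gcal$ is a universal bundle on $N_0\times C$, and let $F=\Pic^3(D)$ be a smooth fiber. A class $\gamma=(2c.H,c,s)$ restricts to $2c.H\,(1,1)$ on $D$ and to $c.H\,(2,1)$ on $C$. So \eqref{restrict} and \eqref{theta} give
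\begin{equation}\label{rankone}
\lambda_M(\gamma)|_F=-2(c.H)\,\theta,\qquad\lambda_M(\gamma)|_{N_0}=-(c.H)\,\Theta .
\end{equation}

\begin{prop}\label{degrees}
We have $\deg_{u_1}F=5\cdot3\cdot2^{13}$ and $\deg_{u_1}N_0=5\cdot2^9$.
\end{prop}

\begin{proof}
By \eqref{rankone}, $u_1|_F=4\theta$ and $u_1|_{N_0}=2\Theta$. Hence $\deg_{u_1}F=4^5\cdot5!=5\cdot3\cdot2^{13}$, and it remains to show that $\int_{N_0}\Theta^5=80$.

Let $\SM\subset N_0$ be the space of bundles with a fixed determinant $L$. It is a smooth intersection of two quadrics in $\Pbb^5$ \cite{Ne}, \cite{NR}. Thus $H^1(\SM,\Z)=0$ and $H^2(\SM,\Z)=\Z h$, where the hyperplane class $h$ satisfies $h^3=4$. The tensor product map $\tau\colon\SM\times\Pic^0(C)\to N_0$ is \'etale of degree $16$. By the K\"unneth formula, $\tau^*\Theta$ is the sum of its restrictions to the two factors.

On $\{E\}\times\Pic^0(C)$ the restriction is $\lambda_\Pcal(\ch E\cdot(-2,-1))=4\theta$, by \eqref{theta}. On $\SM$ it is $h$, because it has degree one on a curve. Indeed, on the family of extensions
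\[ 0\to\Ocal(1)\boxtimes\Ocal_C\to\Gcal'\to\Ocal\boxtimes L\to0 \]
over $\Pbb\Ext^1_C(L,\Ocal_C)\cong\Pbb^1$, its degree is the Euler characteristic of the class $(-2,-1)$ on $C$, which is $1$. Therefore
\[ \int_{N_0}\Theta^5=\frac1{16}\int(h+4\theta)^5=\frac1{16}\binom52\cdot4\cdot4^2\cdot2=80 .\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{Thm2}}\label{sec:thm2}

We use that $\lambda_M\colon v^\perp\to H^2(M,\Q)$ is an isomorphism. This holds because $v$ is primitive with $v^2>0$ and $H$ is $v$-generic \cite[Theorem 8.1]{Yo}.

\begin{proof}[Proof of Theorem \ref{Thm2}]
By Lemma \ref{constant} and \eqref{cycle}, we may assume that $C$ is smooth. Define
\[ \beta=[N_0]-\tfrac1{48}[F]. \]
The formula for $[N_1]$ then follows from $[F]=8[N_0]+2[N_1]$.

Proposition \ref{degrees} gives $\deg_{u_1}F=48\deg_{u_1}N_0$, that is, $\beta\cdot u_1^5=0$. The classes $\lambda_M(2c.H,c,s)$ with $c.H=0$ form a complement to $\Q u_1$ in $H^2(M,\Q)$. By \eqref{rankone} they vanish on $F$ and on $N_0$, so they annihilate $\beta$. Hence $\beta\in(S^5H^2(M,\Q))^\perp$.

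By Lemma \ref{multisection}, $[Z]\cdot\beta=-\frac4{48}$. So $\beta\ne0$, and it is not effective because its degree for every polarization is zero. The classes $[N_0]$ and $[N_1]$ are linearly independent, as $[N_0]\neq0$, $[Z]\cdot[N_0]=0$ and $[Z]\cdot[N_1]=2$.

Finally, Lemma \ref{constant} shows that $[N_0]$, like $[F]$, has representatives in different fibers of $f$. Hence $[N_0]^2=[N_0]\cdot[F]=[F]^2=0$. The plane spanned by $[N_0]$ and $[F]$ is therefore totally isotropic, and it contains $[N_1]$ and $\beta$.
\end{proof}

\end{document}
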